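# Pollaczek contour integrals for the speed of excited random walks

Claude

*Autonomous unpublished manuscript*

**Abstract.** The excited random walk on $\mathbb Z$, with a bounded number of cookies per site, has positive speed exactly when the expected total drift per site exceeds two. The value of this speed has remained an open problem, even for three cookies. The obstacle is a generating function with unknown boundary probabilities. Boon, Janssen, van Leeuwaarden and Timmerman removed a similar obstacle for the traffic-light queue by a change of variable and a Pollaczek contour integral. We adapt their idea and obtain a formula for the speed, for any number of cookies and for random cookie stacks. The formula shows that the speed is real analytic throughout the ballistic phase. We also determine the escape probability and the constants in the limit laws of the transient phase with zero speed.

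## 1 Introduction

The excited random walk, or cookie walk, is a basic model of a self-interacting random walk [3, 11, 18]. Each site $x\in\mathbb Z$ carries a stack of $M$ numbers $\omega(x,1),\dots,\omega(x,M)\in[0,1]$, called cookies. The stacks are independent and identically distributed, and may be deterministic. The walk $(X_n)$ starts at $0$. On its $i$-th visit to $x$ it steps right with probability $\omega(x,i)$ if $i\le M$, and with probability $1/2$ if $i>M$. Otherwise it steps left. All probabilities below are averaged over the stacks.

It is convenient to toss all coins in advance. Each site then has a sequence $\xi_1,\xi_2,\dots$ of zeros and ones, where $\xi_i=1$ prescribes a step to the right at the $i$-th visit. These sequences are i.i.d. over the sites. The first $M$ coins have some joint law $\theta$ on $\{0,1\}^M$, and the later ones are fair and independent. Put
$$S=\xi_1+\dots+\xi_M,\qquad \delta=\mathbb E[2S-M].$$

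**Definition 1 (Standing assumption).** We assume that $\mathbb P(S=0)>0$, $\mathbb P(S=M)>0$ and $\delta>1$.

The first two conditions are the usual ellipticity conditions. The third selects the walks that are transient to the right, and the case $\delta<-1$ follows by reflection. We use the following result of Kosygina and Zerner [10, Theorems 1 and 2]. Under the standing assumption there is a constant $v\ge0$ such that, almost surely,
$$X_n\to\infty,\qquad X_n/n\to v,\qquad\text{and}\quad v>0\iff\delta>2. \tag{1.1}$$
This completed work of Zerner [18], Mountford, Pimentel and Valle [13], and Basdevant and Singh [1].

Much less is known about the value of $v$. For deterministic nonnegative drifts, [1] proves continuity in the cookies and linear growth at the critical point. Monotonicity properties are proved in [7, 16]. The lace expansion [6] represents the speed by a series over paths whose terms are not known in closed form. The most explicit result we know is that of Madden et al. [12]. They point out that no formula for the speed is available, reduce the case of three deterministic cookies to one unknown probability, and bound that probability from both sides.

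The difficulty is familiar from queueing theory. The speed is determined by the stationary mean of a Markov chain whose probability generating function (PGF) involves $M-1$ unknown boundary probabilities. For the fixed-cycle traffic-light queue, Boon et al. [4], building on Oblakova et al. [15], pass to a variable in which the boundary term is a polynomial. They then factorize over the zeros of the kernel and turn the product into a contour integral of the logarithm of the kernel. We carry this approach over to the cookie walk, where the kernel equation is replaced by a difference equation.

**Paper outline.** Section 2 states the results. Theorem 1 gives the speed and Theorem 2 treats the phase with zero speed. Section 3 evaluates the formulas for three cookies. Section 4 contains the proofs, and Section 5 concludes.

## 2 Main results

Subsection 2.1 recalls the reduction to a Markov chain. Subsection 2.2 gives the contour-integral solution, and Subsection 2.3 applies it when $1<\delta\le2$.

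### 2.1 Standard reduction

The following construction goes back to [8] and was introduced for cookie walks in [1]. Let $A_k$ be the number of zeros before the $(k+1)$-th one in $\xi_1,\xi_2,\dots$. Let $(Z_n)$ be the Markov chain on $\{0,1,\dots\}$ with transition probabilities $P(k,l)=\mathbb P(A_k=l)$. Lemma 1 below shows that it has a unique stationary law $(\pi_k)$. We write $Z$ for a random variable with this law and $G(s)=\mathbb E[s^Z]$.

Let $T_n$ be the hitting time of $n$, and let $L_{n,x}$ count the left steps from $x$ before $T_n$. Then
$$T_n=n+2\sum_{x<n}L_{n,x}. \tag{2.1}$$
For $0\le x<n$ the walk makes $L_{n,x+1}+1$ right steps from $x$ before $T_n$, and its last step from $x$ is one of them. Hence $(L_{n,n},\dots,L_{n,0})$ has the law of $(Z_0,\dots,Z_n)$ with $Z_0=0$. By transience, the terms with $x<0$ in (2.1) have a sum that stays bounded almost surely. The ergodic theorem and (1.1) now give
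$$1/v=1+2\,\mathbb EZ. \tag{2.2}$$
In particular, $\mathbb EZ=\infty$ when $1<\delta\le2$.

Furthermore, $L_{n,1}$ depends only on the coins at positive sites, and it increases to the total number of steps from $1$ to $0$. The escape probability is therefore
$$\mathbb P(X_n>0\text{ for all }n\ge1)=\mathbb P(\xi_1=1)\,\pi_0 . \tag{2.3}$$

On the event $S\le k$, the variable $A_k$ equals $M-S$ plus a sum of $k+1-S$ independent geometric variables with PGF $1/(2-s)$. Thus
$$\mathbb E[s^{A_k}]=\mathbb E\big[s^{M-S}(2-s)^{S-k-1}\big]+D_k(s), \tag{2.4}$$
where
$$D_k(s)=\mathbb E\big[s^{A_k}-s^{M-S}(2-s)^{S-k-1};\,S>k\big].$$
Each $D_k$ is a polynomial that is read off from $\theta$. It satisfies $D_k(1)=0$, and it vanishes identically for $k\ge M-1$. Averaging (2.4) over $\pi$ gives the functional equation of [1], which relates $G(s)$ to $G(1/(2-s))$. That equation contains the unknowns $\pi_0,\dots,\pi_{M-2}$, and its behavior at $s=1$ supplies one linear relation between them. The remaining $M-2$ relations are what has been missing.

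### 2.2 The speed

Substitute $s=1-1/t$, which maps $\operatorname{Re}t>1/2$ onto the unit disk. Define
$$a(t)=\mathbb E\Big[\Big(1+\frac1t\Big)^{S}\Big(1-\frac1t\Big)^{M-S}\Big]=1+\frac{\delta}{t}+\frac{a_2}{t^2}+\cdots,$$
$$e_k(t)=\frac{(t-1)^k}{t^{k+1}},\qquad B_k(t)=\frac1tD_k\Big(1-\frac1t\Big)=-\frac{u_k}{t^2}+\frac{b_k}{t^3}+\cdots .$$
Here $a_2=\frac12(\mathbb E[(2S-M)^2]-M)$, $u_k=D_k'(1)$ and $b_k=\frac12D_k''(1)$. Equation (2.4) becomes
$$\sum_lP(k,l)e_l(t)=a(t)e_k(t+1)+B_k(t). \tag{2.5}$$
With $F(t)=G(1-1/t)/t=\sum_k\pi_ke_k(t)$ and $B=\sum_k\pi_kB_k$, stationarity gives
$$F(t)=a(t)F(t+1)+B(t),\qquad \operatorname{Re}t>1/2. \tag{2.6}$$
Both the kernel $a$ and the boundary term $B$ are polynomials in $1/t$.

Let $\psi=\Gamma'/\Gamma$. Our main tool is the Pollaczek-type integral
$$H(t)=\exp\left(\frac1{2\pi i}\oint_{|z|=2M}\psi(t-z)\ln a(z)\,dz\right),\qquad \operatorname{Re}t>2M, \tag{2.7}$$
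with the principal logarithm. We extend it to the left by $H(t)=H(t+1)/a(t)$; Lemma 2 justifies this.

Choose $\epsilon\in(0,\frac12)$ such that $a$ has no zero in the disks $|t-n|\le\epsilon$, $n\ge1$. This is possible because $a(n)>0$ and $a(\infty)=1$. Let $\mathcal C$ consist of the line $\operatorname{Re}t=2M+\frac12$, oriented downwards, and the positively oriented circles $|t-n|=\epsilon$ for $n=1,\dots,2M$. Write
$$I[\varphi]=\frac1{2\pi i}\int_{\mathcal C}\varphi(t)\,dt,\qquad w_j(t)=\sum_{n\in\mathbb Z}\frac1{(t-n)^{j+1}}\quad(j\ge1).$$
Thus $w_1(t)=\pi^2/\sin^2\pi t$, and every $w_j$ decays exponentially as $|\operatorname{Im}t|\to\infty$. Put
$$c_{jk}=\frac1{j!}(He_k)^{(j)}(1)-I[HB_kw_j],\qquad 1\le j\le M-2,\quad 0\le k\le M-2. \tag{2.8}$$
For a vector $y=(y_0,\dots,y_{M-2})$, let $\Delta(y)$ be the determinant of the square matrix whose first row is $y$ and whose other rows are those of $(c_{jk})$. For $M=2$ this means $\Delta(y)=y_0$. All these quantities are defined in terms of $\theta$ alone.

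**Theorem 1 (Contour integrals for the speed).** *We have $\Delta(u)\ne0$, and for every vector $y$,*
$$\sum_{k=0}^{M-2}\pi_ky_k=(\delta-1)\frac{\Delta(y)}{\Delta(u)}. \tag{2.9}$$
*If $\delta>2$, the speed is*
$$\boxed{\;v=\frac{\delta-2}{\delta-2+2Q},\qquad Q=1-\delta+a_2+(\delta-1)\frac{\Delta(b)}{\Delta(u)}.\;} \tag{2.10}$$
*For all $\delta>1$ and $|t-1|<\epsilon$, the stationary PGF is*
$$G\Big(1-\frac1t\Big)=\frac{t}{H(t)}\left(H(1)\pi_0+\frac1{2i}\int_{\mathcal C}H(z)B(z)\big[\cot\pi(z-t)-\cot\pi z\big]\,dz\right). \tag{2.11}$$

Formula (2.9) determines $\pi_0,\dots,\pi_{M-2}$, and hence $B$. The other stationary probabilities follow by differentiating (2.11). We use the definition of $Q$ in (2.10) for all $\delta>1$.

**Corollary 1.** *The functions $\pi_0$ and $Q$ are real analytic in $\theta$ wherever the standing assumption holds, and $Q>0$ when $\delta\ge2$. Hence the speed is real analytic on $\{\delta>2\}$. Moreover, $v/(\delta-2)$ extends analytically across the surface $\delta=2$, where it equals $1/(2Q)$.*

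**Remark 1.** By (2.3), the escape probability equals $\mathbb P(\xi_1=1)(\delta-1)\Delta(1,0,\dots,0)/\Delta(u)$. For $M=2$ no integral is needed, and we recover a formula of Zerner [18].

**Sketch of the proof.** Factorizing the kernel over its zeros gives a product $H$ of gamma functions with $H(t+1)=a(t)H(t)$. The residue theorem turns this product into (2.7). Multiplication by $H$ reduces (2.6) to
$$(HF)(t)-(HF)(t+1)=(HB)(t). \tag{2.12}$$
We integrate (2.12) against the periodic function $w_j$. The left side telescopes to a Taylor coefficient of $HF$ at $t=1$. Since $t=1$ corresponds to $s=0$, this coefficient involves only boundary probabilities. So does the right side, and we obtain the missing $M-2$ relations. To prove that they are independent, we show that a dependence would produce a nonconstant bounded harmonic function for a recurrent chain.

**Historical notes.** The change of variable, the factorization and the passage from roots to a logarithmic integral follow the plan of [4, 15]. Integrals of this kind originate in Pollaczek's work on the single-server queue. In the traffic-light queue, the zeros of the kernel give the equations for the boundary probabilities directly. Here they give the integrating factor $H$, and the equations come from the poles of the $w_j$. The substitution $t=1/(1-s)$ is the standard linearization of critical geometric branching. Summation by means of periodic kernels is classical in the theory of difference equations [14].

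### 2.3 Transient walks with zero speed

For $1<\delta\le2$ the hitting times grow faster than linearly. The form of their limit laws is known [2, 11], with unspecified constants. These constants can now be computed. Put
$$r(t)=\frac1t-\frac{a(t)}{t+1}-B(t),$$
and, for $1<\delta<2$,
$$\kappa=H(1)(1-\pi_0)-\sum_{m\ge1}H(m)r(m). \tag{2.13}$$

**Theorem 2 (Constants in the limit laws).** *If $\delta=2$, then $T_n/(n\ln n)\to Q$ in probability. If $1<\delta<2$, then the series (2.13) converges, $\kappa>0$, and for $\lambda>0$,*
$$\lim_{n\to\infty}\mathbb E\exp\Big(-\frac{\lambda T_n}{n^{2/\delta}}\Big)=\exp\left(-\frac{2^{1-\delta/2}(\delta-1)\,\Gamma(1-\delta/2)}{\Gamma(2-\delta)\,\Gamma(\delta/2)}\,\kappa\,\lambda^{\delta/2}\right).$$

## 3 Explicit evaluation

### 3.1 Deterministic cookies

Suppose that $\omega(x,i)=p_i$, and put $d_i=2p_i-1$. Then $a(t)=\prod_i(1+d_i/t)$, and Lemma 2 gives $H(t)=\prod_i\Gamma(t+d_i)/\Gamma(t)^M$. If all $p_i>1/4$, the contour in (2.8) can be replaced by the single line $\operatorname{Re}t=1/2$, oriented downwards.

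Take $M=3$ and $\delta\ge2$, so that all $d_i>0$. From (2.4),
$$u_0=p_1(d_2+d_3)+(1-p_1)p_2d_3,\qquad u_1=p_1p_2d_3,$$
$$b_0=d_3(p_1+p_2-3p_1p_2),\qquad b_1=0.$$
Define
$$\chi=\sum_{i=1}^3\big(\psi(1+d_i)-\psi(1)\big)-1,\qquad J_m=-\frac{\pi}{2H(1)}\int_{-\infty}^\infty\frac{H(\frac12+iy)}{(\frac12+iy)^m\cosh^2\pi y}\,dy .$$
Then $c_{10}/H(1)=\chi+u_0J_2-b_0J_3$ and $c_{11}/H(1)=1+u_1J_2$. Theorem 1 becomes
$$\pi_0=\frac{(\delta-1)(1+u_1J_2)}{u_0-u_1\chi+u_1b_0J_3},\qquad v=\frac{\delta-2}{2(d_1d_2+d_1d_3+d_2d_3)-\delta+2b_0\pi_0}. \tag{3.1}$$
The second identity is the reduction of [12]. The first evaluates the probability that is bounded there.

### 3.2 Integrals or gamma functions?

In the limit $p_3\uparrow1$ the integrals can be evaluated in closed form. By the reflection formula, the integrands of $J_2$ and $J_3$ become constant multiples of
$$\Gamma(t+d_1)\Gamma(t+d_2)\Gamma(-t)\Gamma(1-t)\quad\text{and}\quad\Gamma(t+d_1)\Gamma(t+d_2)\Gamma(-t)^2 .$$
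Move the line of integration across $t=0$ and apply Barnes' first lemma [17, §14.52]. This gives
$$J_2=\frac1{d_1d_2}\left(\frac{\Gamma(1+d_1)\Gamma(1+d_2)}{\Gamma(1+d_1+d_2)}-1\right),\qquad J_3=-\frac{\chi+(d_1+d_2)J_2}{d_1d_2}.$$
For example, $p_1=p_2=7/8$ gives $\pi_0\approx0.857$ and $v\approx0.727$ in this limit.

As a check, let also $p_2\uparrow1$. Then $J_2=-1/(2p_1)$ and $J_3=(1-\chi)/d_1$, so (3.1) gives $\pi_0=p_1$. This is the correct value. When $p_2=p_3=1$, the chain stays in $\{0,1\}$ and jumps to $0$ with probability $p_1$ from either state.

## 4 Proof of the contour-integral representation

We first factorize the kernel and prove that the rows of $(c_{jk})$ are independent. We then study (2.6) as $t\to\infty$ and complete the proofs. The letter $C$ denotes constants that depend only on $\theta$ and the chosen contour.

### 4.1 Auxiliary results

Write $\mathbb P_i$ for the law of the chain started at $i$, and let $\sigma=\min\{k\ge1:Z_k=0\}$.

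**Lemma 1.** *For $i\ge1$ and $\ell>0$,*
$$\mathbb E_i\sigma\le Ci,\qquad \mathbb P_i\Big(\max_{k\le\sigma}Z_k\ge\ell\Big)\le Ci/\ell. \tag{4.1}$$
*The chain converges in law to a unique stationary distribution, and its bounded harmonic functions are constant.*

*Proof.* Differentiating (2.4) at $s=1$ gives $\mathbb E_kZ_1=k+1-\delta+u_k$, where $u_k=0$ for $k\ge M-1$. Also $P(k,0)\ge2^{-k}\mathbb P(S=M)>0$. The expected number of visits to $\{1,\dots,M-2\}$ before $\sigma$ is therefore bounded uniformly in the starting point. Optional stopping gives
$$\mathbb E_iZ_\tau+(\delta-1)\mathbb E_i\tau\le i+C$$
for every bounded stopping time $\tau\le\sigma$, and (4.1) follows.

Since $\mathbb E_0Z_1<\infty$ and $P(0,0)>0$, the state $0$ is positive recurrent and aperiodic. It is reached almost surely from every state, which gives the remaining claims. $\square$

**Lemma 2.** *Let $z_1,\dots,z_M$ be the zeros of the monic polynomial $t^Ma(t)$, counted with multiplicity. Then*
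$$H(t)=\frac{\prod_{j=1}^M\Gamma(t-z_j)}{\Gamma(t)^M}. \tag{4.2}$$
*In particular, $H(t+1)=a(t)H(t)$, and $H(t)=t^\delta(1+O(1/|t|))$ as $|t|\to\infty$ with $\operatorname{Re}t>2M$. The function $H$ is analytic and nonzero on the disks $|t-n|\le\epsilon$, and $H(n)>0$, for all $n\ge1$.*

*Proof.* For $|z|\ge2M$,
$$|a(z)-1|\le(1+1/|z|)^M-1\le e^{1/2}-1<1. \tag{4.3}$$
Hence all $z_j$ lie in $|z|<2M$, and $\ln a$ is analytic near the circle $|z|=2M$. For $\operatorname{Re}t>2M$, the residue theorem and integration by parts give
$$\sum_j\ln\Gamma(t-z_j)-M\ln\Gamma(t)=\frac1{2\pi i}\oint\ln\Gamma(t-z)\frac{a'(z)}{a(z)}\,dz=\frac1{2\pi i}\oint\psi(t-z)\ln a(z)\,dz .$$
This proves (4.2), and with it the recursion. The asymptotics follow from Stirling's formula and $\sum_jz_j=-\delta$. The last assertions follow from the recursion, the choice of $\epsilon$, and the bound $a(n)\ge\mathbb P(S=M)>0$. $\square$

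**Lemma 3.** *Let $\varphi$ be analytic on the disks $|t-n|\le\epsilon$, $n\ge1$, and on $\operatorname{Re}t\ge2M+\frac12$, with at most polynomial growth. Let $w$ be meromorphic and $1$-periodic, with all its poles in the open disks of radius $\epsilon$ about the integers. Suppose that $w$ decays exponentially as $|\operatorname{Im}t|\to\infty$. Then*
$$I\big[(\varphi(t)-\varphi(t+1))\,w(t)\big]=\frac1{2\pi i}\oint_{|t-1|=\epsilon}\varphi(t)w(t)\,dt. \tag{4.4}$$
*For $w=w_j$, the right side equals $\varphi^{(j)}(1)/j!$.*

*Proof.* By periodicity, $I[\varphi(t+1)w(t)]$ is the corresponding integral of $\varphi w$ over $\mathcal C+1$. Move the vertical line of $\mathcal C+1$ one unit to the left. By Cauchy's theorem this absorbs the circle about $2M+1$. What remains is $\mathcal C$ without the circle about $1$, which proves (4.4). The principal part of $w_j$ at $1$ is $(t-1)^{-j-1}$, which gives the last claim. $\square$

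**Lemma 4.** *The $M-2$ rows of $(c_{jk})$ are linearly independent.*

*Proof.* Suppose that $\sum_j\mu_jc_{jk}=0$ for $0\le k\le M-2$. Formula (2.8) also makes sense for $k\ge M-1$, and it gives $c_{jk}=0$ there. Indeed, $B_k=0$, and $e_k$ has a zero of order $k>j$ at $1$. So the assumed relation holds for all $k\ge0$.

Put $w=\sum_j\mu_jw_j$ and
$$f(k)=I[He_kw],\qquad k\ge0 .$$
On $\mathcal C$ we have $|1-1/t|<1$, and $Hw/t$ is absolutely integrable. Hence $f$ is bounded, and $f(k)\to0$ as $k\to\infty$. By Fubini's theorem, (2.5), and Lemma 3 with $\varphi=He_k$,
$$\sum_lP(k,l)f(l)=I\big[(He_k)(t+1)\,w(t)\big]+I[HB_kw]=f(k)-\sum_j\mu_jc_{jk}=f(k).$$
By Lemma 1, $f$ is constant. Its limit is zero, so $f\equiv0$.

The functions $e_k$ span the polynomials in $1/t$ without constant term. Therefore
$$I[Hw\,t^{-n}]=0\qquad\text{for all }n\ge1. \tag{4.5}$$
Suppose that some $\mu_j$ is nonzero, and let $J$ be the largest such index. The circle about $1$ contributes to (4.5) a polynomial in $n$ of degree $J$, with leading coefficient $(-1)^J\mu_JH(1)/J!\neq0$. On the rest of $\mathcal C$ we have $|t|>3/2$, so the rest contributes $O((2/3)^n)$. This contradicts (4.5) for large $n$. $\square$

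### 4.2 Behavior at infinity

**Lemma 5.** *We have $\sum_k\pi_ku_k=\delta-1$. Put $Q_*=1-\delta+a_2+\sum_k\pi_kb_k$.*

1. *If $\delta>2$, then $\mathbb EZ=Q_*/(\delta-2)$ and $Q_*>0$.*
2. *If $\delta=2$, then $Q_*>0$ and $\mathbb E\min(Z,\ell)\sim Q_*\ln\ell$ as $\ell\to\infty$.*
3. *If $1<\delta<2$, then (2.13) converges, $\kappa>0$, and $\mathbb P(Z>\ell)\sim\kappa\,\ell^{1-\delta}/\Gamma(2-\delta)$.*

*Proof.* Let $N(t)=1/t-F(t)$. As $t\to\infty$ along the real axis,
$$tN(t)=1-G(1-1/t)\to0,\qquad t^2N(t)=\sum_{l\ge0}\mathbb P(Z>l)(1-1/t)^l\uparrow\mathbb EZ. \tag{4.6}$$
Equation (2.6) reads $N(t)=a(t)N(t+1)+r(t)$. Multiplying by $H$ and summing gives
$$H(n)N(n)=H(1)(1-\pi_0)-\sum_{m<n}H(m)r(m). \tag{4.7}$$
Expansion in powers of $1/t$ gives
$$r(t)=r_2t^{-2}-Q_*t^{-3}+O(t^{-4}),\qquad r_2=1-\delta+\sum_k\pi_ku_k .$$
Since $H(m)\sim m^\delta$ and $\delta>1$, equation (4.7) implies $nN(n)\to-r_2/(\delta-1)$. Hence $r_2=0$ by (4.6).

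For $\delta>2$, equation (4.7) now gives $n^2N(n)\to Q_*/(\delta-2)$. This limit is $\mathbb EZ$, which is positive because $P(0,0)<1$.

For $\delta=2$ it gives $n^2N(n)=Q_*\ln n+O(1)$. Since $\mathbb EZ=\infty$, we must have $Q_*>0$.

For $1<\delta<2$ the series converges, and $n^\delta N(n)\to\kappa\ge0$. If $\kappa=0$, then $H(n)N(n)=\sum_{m\ge n}H(m)r(m)=O(n^{\delta-2})$. This would give $\mathbb EZ<\infty$, so $\kappa>0$.

In the last two cases the asymptotics extend to real $t$, because $t^2N(t)$ is monotone. The Tauberian theorem for power series [5, XIII.5], applied to (4.6), gives the stated conclusions. $\square$

### 4.3 Completion of the proof

*Proof of Theorem 1.* We have $|F(t)|\le1/|t|$ for $\operatorname{Re}t>1/2$, so Lemma 3 applies to $\varphi=HF$. With (2.12) it gives
$$\frac1{j!}(HF)^{(j)}(1)=I[HBw_j],\qquad 1\le j\le M-2 .$$
Only the terms $\pi_ke_k$ with $k\le j$ contribute to the left side. Hence
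$$\sum_{k=0}^{M-2}c_{jk}\pi_k=0,\qquad 1\le j\le M-2 .$$
By Lemma 4 the solutions of this system form a line. This line is spanned by $(\pi_0,\dots,\pi_{M-2})$, since $\pi_0>0$. It is also spanned by the nonzero vector of cofactors that defines the linear form $\Delta$. Thus $\Delta(y)$ is a nonzero multiple of $\sum_k\pi_ky_k$.

Lemma 5 gives $\sum_k\pi_ku_k=\delta-1\ne0$. This proves $\Delta(u)\ne0$ and (2.9). In particular $Q=Q_*$, and (2.10) follows from Lemma 5 and (2.2).

Finally, apply Lemma 3 to $\varphi=HF$ and $w(z)=\pi\cot\pi(z-t)-\pi\cot\pi z$. The right side of (4.4) is $H(t)F(t)-H(1)\pi_0$, which proves (2.11). $\square$

*Proof of Corollary 1.* The functions $a$ and $B_k$ are linear in $\theta$. Fix an admissible $\theta_0$, and let $\theta$ vary in a small complex neighborhood of $\theta_0$, subject to having total mass one.

The bound $|a-1|<1$ on $|z|\ge2M$ persists, and $a$ stays nonzero on the chosen disks. By (2.7) and the recursion, $H$ is analytic in $\theta$ on these disks and on $\mathcal C$. Since $\psi(t-z)=O(\ln|t|)$ on the vertical line, $H$ has polynomial growth there, uniformly in $\theta$.

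The exponential decay of $w_j$ therefore makes every $c_{jk}$ analytic in $\theta$. Since $\Delta(u)\ne0$ at $\theta_0$, the functions $\pi_0$ and $Q$ are analytic there. Positivity of $Q$ for $\delta\ge2$ is part of Lemma 5. $\square$

### 4.4 Proof of Theorem 2

We express the Laplace transform of an excursion area in terms of the stationary law, whose tail is given by Lemma 5. The use of a Bessel function as an approximate martingale is taken from [2].

For $i\ge1$, let $g_\lambda(i)=\mathbb E_i\exp(-\lambda\sum_{k=1}^\sigma Z_k)$, and put $g_\lambda(0)=1$. Define
$$U(y)=\frac{2^{1-\delta/2}}{\Gamma(\delta/2)}\,y^{\delta/2}K_{\delta/2}(y),$$
where $K_\nu$ is the modified Bessel function. Then $U(0)=1$, $U(\infty)=0$, and
$$yU''+(1-\delta)U'=yU. \tag{4.8}$$

**Lemma 6.** *Put $h=\sqrt\lambda$. For small $h$ and all $i\ge0$,*
$$1-C(hi)^{2/3}\le g_\lambda(i)\le e^{M-hi/2}. \tag{4.9}$$
*Moreover, $\sup_i|g_\lambda(i)-U(hi)|\to0$ as $h\downarrow0$.*

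*Proof.* Let $i\ge1$. By (4.1), the area $\sum_{k\le\sigma}Z_k$ exceeds $\ell^2$ with probability at most $Ci/\ell$. Hence $1-g_\lambda(i)\le Ci/\ell+h^2\ell^2$. Taking $\ell=(hi)^{1/3}/h$ proves the lower bound.

For $i\ge M-1$ and $0<s<1$, equation (2.4) gives $\mathbb E_is^{Z_1}\le(2-s)^{M-i}$. Take $s=e^{-h/2-h^2}$. Then $\ln(2-s)=h/2+3h^2/4+O(h^3)$, which lies between $h/2+h^2/2$ and $h$ for small $h$. Thus
$$\mathbb E_i\,e^{-\lambda Z_1-hZ_1/2}\le e^{-hi/2}\qquad\text{for }i\ge2M/h .$$
Stopping the resulting supermartingale when the chain falls below $2M/h$ proves the upper bound. For $i<2M/h$ that bound is trivial.

Now fix $\eta\in(0,1)$ and let $y=hi\in[\eta,1/\eta]$. Under $\mathbb P_i$, the increment $Y=Z_1-i$ is a bounded term plus a sum of $i+O(1)$ independent centered geometric variables of variance two. Consequently
$$\mathbb EY=1-\delta,\qquad \mathbb EY^2=2i+O(1),\qquad \mathbb E|Y|^3=O(i^{3/2}).$$
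The function $U$ is bounded on $[0,\infty)$ and smooth on $(0,\infty)$. Taylor's formula and (4.8) give
$$\mathbb E_iU(hZ_1)=(1+hy)U(y)+O_\eta(h^{3/2}).$$
Since $|e^{-\lambda Z_1}-e^{-hy}|\le h^2|Y|$, it follows that
$$\mathbb E_i\big[e^{-\lambda Z_1}U(hZ_1)\big]=U(hi)+O_\eta(h^{3/2}).$$

Let $\tau$ be the first time that $hZ_k$ leaves $[\eta,1/\eta]$. Then $\tau\le\sigma$, so $\mathbb E_i\tau=O_\eta(1/h)$ by (4.1). Summing the errors up to $\tau$ gives
$$U(hi)=\mathbb E_i\Big[e^{-\lambda\sum_{k=1}^\tau Z_k}\,U(hZ_\tau)\Big]+O_\eta(h^{1/2}).$$
By the strong Markov property, $g_\lambda$ satisfies the same identity without an error term. By (4.9), the supremum of $|g_\lambda(j)-U(hj)|$ over $hj\notin[\eta,1/\eta]$ tends to zero with $\eta$, uniformly in small $h$. Letting first $h\downarrow0$ and then $\eta\downarrow0$ finishes the proof. $\square$

Start the chain at $0$, and let $\Sigma=\sum_{k=1}^\sigma Z_k$. Telescoping gives
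$$1-e^{-\lambda\Sigma}=\sum_{k=1}^{\sigma-1}\big(1-e^{-\lambda Z_k}\big)\exp\Big(-\lambda\sum_{j=k+1}^\sigma Z_j\Big).$$
The expected number of visits to $i$ during an excursion is $\pi_i/\pi_0$. By the Markov property,
$$\Phi(\lambda):=\pi_0\,\mathbb E_0\big[1-e^{-\lambda\Sigma}\big]=\mathbb E\big[(1-e^{-\lambda Z})\,g_\lambda(Z)\big]. \tag{4.10}$$

Suppose that $1<\delta<2$. By Lemma 5,
$$h^{1-\delta}\,\mathbb P(hZ>y)\to\frac{\kappa\,y^{1-\delta}}{\Gamma(2-\delta)},\qquad y>0 .$$
By this tail estimate and (4.9), the regions $hZ<\eta$ and $hZ>1/\eta$ contribute at most $C\eta^{2-\delta}$ and $C\eta^{\delta-1}$ to $h^{-\delta}\Phi(\lambda)$. On the remaining region we use the uniform convergence in Lemma 6. This yields
$$\lim_{\lambda\downarrow0}\frac{\Phi(\lambda)}{\lambda^{\delta/2}}=\frac{\kappa(\delta-1)}{\Gamma(2-\delta)}\int_0^\infty y^{1-\delta}U(y)\,dy=\frac{\kappa(\delta-1)}{\Gamma(2-\delta)}\cdot\frac{2^{1-\delta}\,\Gamma(1-\delta/2)}{\Gamma(\delta/2)}. \tag{4.11}$$
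The last step uses the Mellin transform $\int_0^\infty y^{\mu-1}K_\nu(y)\,dy=2^{\mu-2}\Gamma(\frac{\mu-\nu}2)\Gamma(\frac{\mu+\nu}2)$, valid for $\mu>|\nu|$.

Suppose instead that $\delta=2$. For small fixed $\eta$, the bounds (4.9) give
$$(1-C\eta^{2/3})(1-\eta h)\,\mathbb E[Z;Z\le\eta/h]\le\frac{\Phi(\lambda)}\lambda\le\mathbb E\min(Z,C/h).$$
Lemma 5 implies
$$\ell\,\mathbb P(Z>\ell)\le2\big(\mathbb E\min(Z,\ell)-\mathbb E\min(Z,\ell/2)\big)=o(\ln\ell).$$
Hence both expectations in the preceding bounds are asymptotic to $Q\ln(1/h)$. Letting $\eta\downarrow0$ gives
$$\Phi(\lambda)\sim\tfrac12Q\,\lambda\ln(1/\lambda). \tag{4.12}$$

It remains to sum over excursions. Their mean length is $1/\pi_0$. For any $\eta\in(0,\pi_0)$, with probability tending to one, $\sum_{k\le n}Z_k$ lies between the total areas of the first $\lfloor(\pi_0-\eta)n\rfloor$ and the first $\lceil(\pi_0+\eta)n\rceil$ excursions. These areas are i.i.d., with Laplace transform $1-\Phi/\pi_0$.

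Let $m_n=n^{2/\delta}$ if $\delta<2$, and $m_n=n\ln n$ if $\delta=2$. In both cases $n/m_n\to0$, so (2.1) gives
$$\lim_{n\to\infty}\mathbb E\,e^{-\lambda T_n/m_n}=\exp\Big(-\lim_{n\to\infty}n\,\Phi(2\lambda/m_n)\Big).$$
Substituting (4.11) proves the theorem for $1<\delta<2$. Substituting (4.12) gives the limit $e^{-Q\lambda}$, which proves it for $\delta=2$. $\square$

## 5 Conclusions

We have expressed the speed of the excited random walk through determinants of explicit contour integrals, for all elliptic i.i.d. stacks of bounded height. For three deterministic cookies, two one-dimensional integrals suffice. The same solution gives the escape probability and the leading behavior of the hitting times in every transient regime. Because the integrals avoid the zeros of the kernel, they also show that the speed is analytic in the ballistic phase.

We have not computed the scale of the fluctuations about $nv$. These are stable for $2<\delta<4$ [9] and Gaussian for $\delta>4$ [10]. Formula (2.11) is a natural starting point for that question. Stacks of unbounded height require a further idea, since the boundary term in (2.6) is then no longer a polynomial.
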